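\documentclass[preprint,aps]{revtex4}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\Bell}{\mathscr{B}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Complementary independence determines nonlocality along a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can local uncertainty relations account for the quantum correlations of
more than two experimenters? The relativistic independence of Carmi and
Cohen yields the quantum set of four bipartite correlators, and recent
principles recover the marginals as well, but these characterizations
stop at two parties. Here relativistic independence is strengthened by
letting an experimenter's two neighbors address complementary variables.
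We prove that the resulting matrix inequality, together with shared
randomness, generates exactly the quantum correlators between neighbors
on a line of any length. One further inequality does the same for rings,
which include the complete two-setting, two-outcome bipartite set as a
projection. We then eliminate all unobservable parameters and find the
exact quantum trade-off between the Bell--CHSH parameters on the odd and
even links of a long line. It is given by an elliptic integral and is
strictly tighter than the Toner--Verstraete monogamy relation.
Consequently, no test involving a bounded number of consecutive
experimenters can single out these correlators.
\end{abstract}

\maketitle

\section{Introduction}

Quantum mechanics limits both the strength of nonlocal correlations and
the way they are shared. Relativistic causality is too weak to explain
the quantum limits~\cite{PR}. Is there a condition on the uncertainty of
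individual experimenters that explains both of them exactly?

For two experimenters much is known. Uncertainty combined with steering
bounds nonlocality~\cite{OW}. Carmi and Cohen~\cite{CC} required that an
experimenter's uncertainty relation be unaffected by remote choices.
From this \emph{relativistic independence} (RI) they derived the
Tsirelson--Landau--Masanes inequalities~\cite{T87,L88,M03}, which
describe the four quantum correlators of the Bell--CHSH
experiment~\cite{CHSH}. The same inequalities have since been obtained
from a generalized information causality~\cite{GM}. The full set with
marginals was described through its extreme points~\cite{BB}. Very
recently Ramanathan~\cite{Ram}, building on~\cite{SZY}, and Yu~\cite{Yu}
showed that local uncertainty relations and shared randomness generate
that set.

All these characterizations are bipartite. Multipartite correlations
require multipartite principles~\cite{Gallego}, and finding them is posed
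as an open problem in~\cite{Yu}. For more than two parties RI has given
necessary conditions only~\cite{CC,Lenny}. Even the sharing of
Bell--CHSH violations along a line is not settled. The monogamy relation
of Toner and Verstraete~\cite{TV} can be applied at every
experimenter~\cite{Tran}, but numerical work shows that this is
insufficient for six of them~\cite{CMR}. Tura \emph{et al.}~\cite{Tura}
evaluated Bell expressions on long chains by means of free fermions,
which leaves an optimization over the measurements of every
experimenter.

It is shown here that a modified RI is exact for the correlators between
neighbors on lines and rings of any size. For Bell--CHSH parameters with
alternating weights, the optimization over all measurements is then
solved in closed form in the limit of a long line.

\section{Results}

Subsection~\ref{A} sets up the uncertainty relation, and
Subsection~\ref{B} shows that it generates the quantum correlators.
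Subsection~\ref{C} gives the sharp many-party bound. All proofs are in
Materials and Methods.

\subsection{Uncertainty relations and complementary variables}\label{A}

Experimenters $v=1,\dots,n$ stand on a line and measure variables $A^v_i$
with outcomes $\pm1$. The inner experimenters, $1<v<n$, have two choices,
$i=0,1$. The two at the ends may have any finite number of choices. The
\emph{data} are the matrices of two-point correlators
\begin{equation}
E^v_{ij}=\langle A^v_iA^{v+1}_j\rangle,\qquad v=1,\dots,n-1 .
\end{equation}
A shared coin that flips all outcomes removes the one-point correlators
and preserves the data, so $E^v$ may also be read as a covariance matrix.
Data are called \emph{quantum} if they come from local measurements on a
finite-dimensional quantum state, or are limits of such data. They form
a compact convex set, which contains all tensor-product models.

As in~\cite{CC}, each experimenter has an uncertainty matrix $\Lambda_v$,
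which is real and positive semidefinite with unit diagonal. For an inner
experimenter we write
\begin{equation}\label{eq:R}
\Lambda_v=\begin{bmatrix}1&r_v\\ r_v&1\end{bmatrix},\qquad
R_v=\frac{1}{\sqrt{1-r_v^2}}\begin{bmatrix}r_v&-1\\ 1&-r_v\end{bmatrix},
\qquad \abs{r_v}<1 .
\end{equation}
According to $\Lambda_v$, the combination
$\tilde A^v_i=\sum_k(R_v)_{ik}A^v_k$ has unit variance and is
uncorrelated with $A^v_i$. We call it the variable \emph{complementary}
to $A^v_i$. Its correlators with the next experimenter are
$\tilde E^v=R_vE^v$. At the end of the line we put $R_1=I$.

Robertson's uncertainty relation for several variables~\cite{Rob} has the
form
\begin{equation}\label{eq:CI}
\Lambda+i\Omega\succeq0,
\end{equation}
with $\Lambda$ real symmetric and $\Omega$ real antisymmetric. We use it
with one row for each variable $A^v_i$, and assume no Hilbert space.

\subsection{Complementary independence}\label{B}

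The data satisfy \emph{complementary independence} (CI) if
\eqref{eq:CI} holds with
\begin{equation}\label{eq:blocks}
\Lambda=\Lambda_1\oplus\dots\oplus\Lambda_n,\qquad
\Omega_{v,v+1}=\tilde E^v\quad(v=1,\dots,n-1),
\end{equation}
for some $\Lambda_v$ and some values of the remaining blocks of $\Omega$.
Each experimenter thus contributes one uncertainty matrix, whatever the
others choose. The left neighbor addresses her variables, and the right
neighbor addresses their complements.

For $n=3$, CI is equivalent to
\begin{equation}\label{eq:three}
\begin{bmatrix}
\Lambda_1&E^1&0\\
(E^1)^T&\Lambda_2&R_2E^2\\
0&(R_2E^2)^T&\Lambda_3
\end{bmatrix}\succeq0 .
\end{equation}
For $n=2$ only the upper left $2\times2$ array of blocks remains, and the
RI conditions of~\cite{CC} are principal submatrices of it.

The factor $R_2$ is what separates \eqref{eq:three} from tripartite RI.
There the corner block holds the covariances of the outer experimenters.
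If that block is left free, RI allows the third experimenter to copy the
first, so both links may reach Tsirelson's bound. Monogamy was therefore
derived in~\cite{CC} under the hypothesis that the block vanishes.
Inequality \eqref{eq:three} assumes nothing about the correlation between
the outer experimenters.

\begin{theorem}\label{thm:line}
For every $n\ge2$, the quantum data on a line form the closed convex hull
of the data that satisfy CI. Moreover, any solution of \eqref{eq:CI} and
\eqref{eq:blocks} is realized by observables with eigenvalues $\pm1$ for
which $\langle A^v_kA^v_j\rangle=(\Lambda_v+i\Omega_{vv})_{jk}$.
\end{theorem}

The convex hull lets the $r_v$ depend on a shared classical variable, as
in the bipartite results~\cite{Ram,Yu}. The last assertion says that the
local commutators and anti-commutators are reproduced along with the
data. For $n=2$ no hull is needed, and the description of the data is
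Tsirelson's~\cite{T87}.

Now close the line into a ring. All $n\ge3$ experimenters are then inner
ones, and the data include $E^n_{ij}=\langle A^n_iA^1_j\rangle$. Let
$\pm\lambda_k$ be the eigenvalues of $i\Lambda^{-1}\Omega$, with
$\lambda_1\ge\dots\ge\lambda_n\ge0$. Relation \eqref{eq:CI} states that
$\lambda_1\le1$.

\begin{theorem}\label{thm:ring}
The quantum data on a ring form the closed convex hull of the data for
which \eqref{eq:CI} and \eqref{eq:blocks} can be satisfied together with
\begin{equation}\label{eq:ring}
\Omega_{n,1}=-\varepsilon\tilde E^n,\qquad
\lambda_1+\dots+\lambda_{n-1}-\varepsilon\,\sgn(\Pf\Omega)\,\lambda_n\le n-2
\end{equation}
for some sign $\varepsilon=\pm1$. Here $\Pf$ is the Pfaffian.
\end{theorem}

For $n=3$ this describes all twelve two-point correlators of three
experimenters, for which RI gave a necessary condition~\cite{CC}. It also
contains the complete eight-dimensional bipartite set: that set is the
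projection onto $E^1$, $\langle A^1_i\rangle=E^3_{0i}$ and
$\langle A^2_j\rangle=E^2_{j0}$.

The closest earlier result is due to Tura \emph{et al.}~\cite{Tura}. They
observed that the quantum bound of a two-setting, nearest-neighbor Bell
expression is a free-fermion energy optimized over measurement angles.
When everyone has two settings, the descriptions of the data in
Theorems~\ref{thm:line} and~\ref{thm:ring} are convex duals of that
observation. The theorems add the formulation as an uncertainty relation
and arbitrarily many settings at the ends. The next result removes the
optimization over angles.

\subsection{Local uncertainty and many-party monogamy}\label{C}

Take a line of $n=2m$ experimenters with two choices each. Let
$\Bell_v=E^v_{00}+E^v_{01}+E^v_{10}-E^v_{11}$ be the Bell--CHSH parameter
of link $v$, and let $\beta_m(t)$ be the quantum maximum of
\begin{equation}\label{eq:S}
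\sum_{v\ \mathrm{odd}}\Bell_v+t\sum_{v\ \mathrm{even}}\Bell_v,\qquad 0\le t\le1 .
\end{equation}
Define
\begin{equation}\label{eq:h}
g(t)=\frac1{2\pi}\int_0^{2\pi}\abs{1+te^{ik}}\,dk,\qquad
h(t)=\max\left\{2(1+t),\ 2\sqrt2\,g(t)\right\}.
\end{equation}
The function $g$ is a complete elliptic integral of the second kind, up to
an elementary factor.

\begin{theorem}\label{thm:sharp}
For all $m\ge1$ and $0\le t\le1$,
\begin{equation}\label{eq:sharp}
m\,h(t)-2\sqrt2\,t\ \le\ \beta_m(t)\ \le\ (m-1)\,h(t)+2\sqrt2 .
\end{equation}
In particular, $\beta_m(t)/m\to h(t)$ as $m\to\infty$.
\end{theorem}

Alternating expressions such as \eqref{eq:S}, and the free-fermion
strategy behind the lower bound, come from~\cite{Tura};
see~\cite{Emonts} for two-dimensional versions. The new statement is the
matching upper bound over all states and measurements. The same limit
holds on even rings, since one more link changes \eqref{eq:S} by at most
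$2\sqrt2$.

The two branches of $h$ cross once, at $t_c\approx0.506$. Below $t_c$,
maximally complementary measurements, $r_v=0$, are asymptotically optimal.
Above $t_c$, a deterministic strategy is. No intermediate or nonuniform
choice of the $r_v$ gives a larger limit.

Let $\Bell_{\rm o}$ and $\Bell_{\rm e}$ be the averages over the odd and
even links of a long line. The Toner--Verstraete relation~\cite{TV}, which
can itself be derived from complementarity~\cite{Kur}, confines them to
the disk $\Bell_{\rm o}^2+\Bell_{\rm e}^2\le8$. By
Theorem~\ref{thm:sharp}, the true boundary between $(2\sqrt2,0)$ and
$(2,2)$ is the arc
\begin{equation}
(\Bell_{\rm o},\Bell_{\rm e})=2\sqrt2\,\bigl(g(t)-tg'(t),\ g'(t)\bigr),
\qquad 0\le t\le t_c,
\end{equation}
followed by a straight segment. It meets the circle only at its two
endpoints. Near Tsirelson's bound it reads
$\Bell_{\rm o}^2+2\Bell_{\rm e}^2=8+O(\Bell_{\rm e}^4)$, so correlations
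on the weak links cost twice what the three-party relation suggests. At
$t=1/2$, the classical, quantum and Toner--Verstraete bounds on
$\Bell_{\rm o}+t\Bell_{\rm e}$ are $3$, about $3.008$, and
$\sqrt{10}\approx3.162$.

Relation \eqref{eq:CI} involves all the experimenters at once. The
elliptic integral shows that this is unavoidable.

\begin{theorem}\label{thm:window}
For every $k$ there are non-quantum data on a line, with two choices per
experimenter, whose restriction to any $k$ consecutive experimenters is
quantum. The eight-dimensional set of two-periodic data that are quantum
on lines of every length is not semialgebraic.
\end{theorem}

In particular, no finite semidefinite program describes the latter set.
Non-semialgebraic sets are known for classical translation-invariant
marginals in two dimensions~\cite{WN} and for quantum behaviors in larger
Bell scenarios~\cite{GJL}. Here two binary measurements per site suffice.

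\section{Discussion}

Once complementarity is included, the locality of uncertainty relations
determines the quantum correlators between neighbors for any number of
experimenters on a line or ring. It also fixes how much Bell--CHSH
nonlocality the alternating links of a long line can carry. Like RI, the
condition is a postulate that involves unobserved parameters, and we have
not derived it from an information-processing task. It does not describe
higher-order correlators, the marginals of inner experimenters, or
networks in which someone has three neighbors. Whether such data admit a
comparable uncertainty relation remains open.

\section{Materials and Methods}

\subsection{Complementary and relativistic independence}

Let $S=\bigoplus_v(-1)^vI$. If $\Lambda+i\Omega\succeq0$, then complex
conjugation followed by conjugation with $S$ gives
$\Lambda-iS\Omega S\succeq0$. Averaging the two relations deletes the
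blocks $\Omega_{uv}$ with $u-v$ even and keeps the others. For $n\le3$
only the blocks between neighbors survive. Conjugation with
$\bigoplus_v(-i)^vI$ then gives \eqref{eq:three}, or its bipartite part.
The last step is reversible, which proves the equivalence.

\subsection{Anticommuting variables}

We recall the Jordan--Wigner construction~\cite{LSM}. For even $d$ there
are Hermitian operators $c(e)$ on $d/2$ qubits, linear in
$e\in\mathbb R^d$, with $\{c(e),c(f)\}=2e\cdot f$. There is also a
Hermitian involution $P$ that anticommutes with all of them. For $d=2$ we
take $c(e)=e_1X+e_2Y$ and $P=iXY=-Z$, in terms of Pauli matrices. Then
$ic(e)P=c(Je)$, where $J(e_1,e_2)=(e_2,-e_1)$. The unit vectors
\begin{equation}\label{eq:vec}
e_{v,0}=(1,0),\qquad e_{v,1}=\left(r_v,\sqrt{1-r_v^2}\right)
\end{equation}
have Gram matrix $\Lambda_v$ and obey
$Je_{v,i}=\sum_k(R_v)_{ik}e_{v,k}$.

Give each experimenter such a system and put
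$\gamma_v(e)=P_1\cdots P_{v-1}c_v(e)$. Operators with different $v$
anticommute, and
\begin{equation}\label{eq:JW}
i\gamma_v(e)\gamma_{v+1}(f)=\bigl[ic_v(e)P_v\bigr]\,c_{v+1}(f).
\end{equation}
Evaluating the $\gamma_v$ on the standard basis vectors gives
anticommuting involutions $\gamma_1,\dots,\gamma_{2N}$. Their parity is
$\Pi=\prod_ki\gamma_{2k-1}\gamma_{2k}$. The following facts about fermionic
covariance matrices are standard (cf.~\cite{Bravyi}).

\begin{lemma}\label{lem:cov}
Let $\Gamma$ be real and antisymmetric, and let $i\Gamma$ have eigenvalues
$\pm\lambda_k$ with $\lambda_1\ge\dots\ge\lambda_N\ge0$. A state with
$\langle i\gamma_a\gamma_b\rangle=\Gamma_{ab}$ for all $a\ne b$ exists if
and only if $\lambda_1\le1$. Such a state with $\Pi=\varepsilon$ exists if
and only if, in addition,
$\lambda_1+\dots+\lambda_{N-1}-\varepsilon\sgn(\Pf\Gamma)\lambda_N\le N-2$.
\end{lemma}

\emph{Proof}. A rotation in $SO(2N)$ preserves the anticommutation
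relations, $\Pi$ and $\Pf\Gamma$. So we may assume that the only nonzero
entries above the diagonal are $x_k=\Gamma_{2k-1,2k}$, with
$\abs{x_k}=\lambda_k$ and $\prod_kx_k=\Pf\Gamma$. The operators
$i\gamma_{2k-1}\gamma_{2k}$ are commuting involutions, and every pattern of
their eigenvalues occurs. In a mixture of their joint eigenstates all
other $\langle i\gamma_a\gamma_b\rangle$ vanish. Hence a state exists
exactly when $x$ is an average of sign vectors, that is, when
$\lambda_1\le1$.

For $\Pi=\varepsilon$ the sign vectors must have product $\varepsilon$.
Their convex hull is the parity polytope~\cite{Jer}, given by
$\abs{x_k}\le1$ and $\sum_ks_kx_k\le N-2$ for all sign vectors $s$ with
product $-\varepsilon$. Maximizing over $s$ gives the stated
inequality.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:line}}

Suppose that CI holds. Write $\Lambda_v=F_v^TF_v$, where the columns
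$e_{v,i}$ of $F_v$ are unit vectors in a space of even dimension. For inner
$v$ use \eqref{eq:vec}. Let $F=\bigoplus_vF_v$, with pseudoinverse $F^+$.
Relation \eqref{eq:CI} implies $\ker\Lambda\subseteq\ker\Omega$. Hence
$\Omega=F^T\Gamma F$ for $\Gamma=(F^+)^T\Omega F^+$, and
$\pm i\Gamma\preceq(F^+)^T\Lambda F^+\preceq I$.

Take the state given by Lemma~\ref{lem:cov}, and the local Hermitian
involutions
\[
A^1_j=ic_1(e_{1,j})P_1,\qquad A^v_j=c_v(e_{v,j})\quad(v\ge2).
\]
By \eqref{eq:JW},
$(\Omega_{v,v+1})_{jl}=\sum_k(R_v)_{jk}\langle A^v_kA^{v+1}_l\rangle$.
Since $R_v$ is invertible, these observables reproduce $E^v$. Also
$A^v_kA^v_j=\gamma_v(e_{v,k})\gamma_v(e_{v,j})$, which has expectation
$(\Lambda_v+i\Omega_{vv})_{jk}$. The quantum set is closed and convex, so
it contains the closed convex hull of all such data.

Conversely, consider a finite-dimensional model. By local dilation its
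measurements may be taken projective. By Jordan's lemma, the two
observables of an inner experimenter are simultaneously block diagonal,
with blocks of size at most two (see~\cite{M05}). Measuring the block
labels does not change the data. The data are therefore a mixture of data
in which each inner experimenter holds a qubit and measures $c(e_{v,0})$
and $c(e_{v,1})$ of \eqref{eq:vec}. A block of size one is represented by an
eigenstate of $X$ and $r_v=\pm1$. That case is a limit of $\abs{r_v}<1$,
which we may therefore assume.

Adjoin an auxiliary qubit, labeled $0$, in the state $Y_0=1$, and define
\[
G_{1,j}=X_0A^1_j,\qquad G_{v,j}=Z_0P_2\cdots P_{v-1}A^v_j\quad(v\ge2).
\]
These Hermitian involutions anticommute for different $v$. The Gram matrix
$M_{ab}=\langle G_bG_a\rangle$ is positive semidefinite. Its real part is
block diagonal with unit diagonal, and its inner blocks are those of
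\eqref{eq:R}. Its imaginary part is
$\Omega_{ab}=\frac i2\langle[G_a,G_b]\rangle$. Finally,
\[
iG_{1,j}G_{2,l}=Y_0A^1_jA^2_l,\qquad
iG_{v,j}G_{v+1,l}=c_v(Je_{v,j})A^{v+1}_l\quad(1<v<n).
\]
Thus $\Omega_{v,v+1}=\tilde E^v$, and CI holds.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:ring}}

As above, the quantum data are the closed convex hull of the data of qubit
models with settings \eqref{eq:vec} and $\abs{r_v}<1$. The parity
$\Pi=P_1\cdots P_n$ commutes with the product of any two neighboring
observables. We may therefore also restrict to states with
$\Pi=\varepsilon$. For the closing link,
\[
i\gamma_n(e)\gamma_1(f)=i\Pi P_nc_n(e)c_1(f)=-\Pi\,c_n(Je)c_1(f).
\]
Together with \eqref{eq:JW}, this shows that such a state produces the
data exactly when $\Omega=F^T\Gamma F$ has the blocks prescribed in
\eqref{eq:blocks} and \eqref{eq:ring}. Now $\Lambda^{-1}\Omega$ is similar
to $\Gamma$, and $\Pf\Omega=\det F\,\Pf\Gamma$ with $\det F>0$. The theorem
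follows from Lemma~\ref{lem:cov}.\hfill$\square$

For the projection mentioned after the theorem, any bipartite model
extends to a ring by a third experimenter who always outputs $1$.
Conversely, take a ring model and condition on the outcome $a$ of $A^3_0$.
Treat $a$ as shared randomness, and let the other two experimenters
multiply their outcomes by it. This preserves $E^1$ and turns $E^3_{0i}$
and $E^2_{j0}$ into one-point correlators.

\subsection{A bound for weighted paths}

Below, a bar denotes the average over $z$ on the unit circle. Consider a
path with $2m$ vertices and nonnegative edge weights
$a_1,c_1,a_2,\dots,c_{m-1},a_m$. Let $\mathcal N$ be the sum of the
positive eigenvalues of its weighted adjacency matrix. The next lemma
combines Coulson's integral formula~\cite{Coulson} with an estimate of
chessboard type~\cite{FILS}.

\begin{lemma}\label{lem:path}
\begin{equation}
\mathcal N\le\frac{a_1+a_m}2+\frac12\sum_{j=1}^{m-1}
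\av{\left(a_j^2+a_{j+1}^2+2c_j^2+2\abs{a_ja_{j+1}+c_j^2z}\right)^{1/2}} .
\end{equation}
\end{lemma}

\emph{Proof}. Let the eigenvalues be $\pm\mu_1,\dots,\pm\mu_m$, and put
$\mathcal Z(\omega)=\prod_k(1+\mu_k^2/\omega^2)$. The identity
\begin{equation}\label{eq:coulson}
\frac1\pi\int_0^\infty\log(1+\mu^2/\omega^2)\,d\omega=\abs\mu
\end{equation}
gives $\mathcal N=\frac1\pi\int_0^\infty\log\mathcal Z\,d\omega$.

Expanding the characteristic polynomial shows that $\mathcal Z$ is the
sum, over all matchings of the path, of the product of
$(\text{weight}/\omega)^2$ over the matched edges. An edge $c_j$ can be
used only if neither $a_j$ nor $a_{j+1}$ is. Summing over the occupation of
the edges $a_j$ gives $\mathcal Z=u_1^TT_1\cdots T_{m-1}u_m$, where
\[
u_j=\begin{bmatrix}1\\ a_j/\omega\end{bmatrix},\qquad
T_j=\begin{bmatrix}1+c_j^2/\omega^2&a_{j+1}/\omega\\
a_j/\omega&a_ja_{j+1}/\omega^2\end{bmatrix}.
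\]
Hence $\mathcal Z\le\|u_1\|\,\|u_m\|\prod_j\|T_j\|$. By
\eqref{eq:coulson}, the two vectors contribute $(a_1+a_m)/2$.

Write $a,a',c$ for $a_j,a_{j+1},c_j$, and let $s_1\ge s_2$ be the singular
values of $T_j$. Since $\det T_j=aa'c^2/\omega^4\ge0$,
\[
\abs{s_1+s_2z}^2=\tr(T_j^TT_j)+2\det T_j\,\mathrm{Re}\,z
=1+\frac{a^2+a'^2+2c^2}{\omega^2}+\frac{\abs{aa'+c^2z}^2}{\omega^4}.
\]
The right side equals $(1+\nu_1^2/\omega^2)(1+\nu_2^2/\omega^2)$, where
$\nu_1,\nu_2$ are the singular values of
\begin{equation}\label{eq:cellmatrix}
\begin{bmatrix}a&-cz\\ c&a'\end{bmatrix},\qquad
\nu_1+\nu_2=\left(a^2+a'^2+2c^2+2\abs{aa'+c^2z}\right)^{1/2}.
\end{equation}
Jensen's formula gives $\log\|T_j\|=\av{\log\abs{s_1+s_2z}}$. The integrand
is nonnegative, so we may integrate over $\omega$ first. By
\eqref{eq:coulson}, $T_j$ contributes
$\frac12\av{(\nu_1+\nu_2)}$.\hfill$\square$

\subsection{Estimates for the elliptic integral}

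The function $g(\eta)=\av{\abs{1+\eta z}}$ is even, convex and
$1$-Lipschitz. It satisfies $g(\eta)=\eta\,g(1/\eta)$ for $\eta>0$, and
$g(1)=4/\pi$. Parseval's identity for $(1+\eta z)^{1/2}$ gives
\begin{equation}\label{eq:series}
g(\eta)=\sum_{j\ge0}\binom{1/2}{j}^2\eta^{2j}
=1+\frac{\eta^2}4+\frac{\eta^4}{64}+\cdots,\qquad 0\le\eta\le1 .
\end{equation}

\begin{lemma}\label{lem:g}
(a) $g(\eta)\le1+\eta^2/3$ for all $\eta\ge0$.

(b) $\xi/2\le g'(\xi)\le(\xi+\xi^3)/2$ for $0\le\xi<1$.

(c) $g(\eta)-g(\xi)-g'(\xi)(\eta-\xi)\le(\eta-\xi)^2/3$ for
$0\le\xi\le0.3$ and $0\le\eta\le1.08$.
\end{lemma}

\emph{Proof}. Put $\alpha=4/\pi-1=0.2732\ldots$. By \eqref{eq:series},
$g(\eta)\le1+\alpha\eta^2$ for $\eta\le1$. Hence
$g(\eta)\le\eta+\alpha/\eta$ for $\eta\ge1$. Part (a) follows, because
$\eta(1+\eta^2/3-\eta)=[(\eta-1)^3+1]/3>\alpha$ for $\eta\ge1$. Part (b)
follows from \eqref{eq:series} and $g'\le1$.

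For (c), call the left side $D(\eta,\xi)$. When $\eta\le1$, the quotient
$D/(\eta-\xi)^2$ is a power series in $\eta$ and $\xi$ with nonnegative
coefficients. It is at most its value at $(1,0.3)$, which is at most
$(4/\pi-1.0225-0.105)/0.49<0.3$.

When $\eta=1+d$ with $0<d\le0.08$, we have
$g(\eta)-g(1)\le d(1-\alpha/\eta)\le3d/4$. With $L=1-\xi\ge0.7$, part (b)
gives $D\le0.3L^2+d(1/4+L/2)$. This is at most $(L+d)^2/3$, since
$d(1/4-L/6)<0.011<L^2/30$.\hfill$\square$

\subsection{An inequality for three consecutive links}

For $\varphi,\varphi',\psi\in[0,\pi/4]$ put
\[
p=\cos\varphi\cos\varphi',\quad q=\sin\varphi\sin\varphi',\quad
\tau=t^2,\quad x=\tau\sin^2\psi,\quad y=\tau\cos^2\psi,
\]
\begin{equation}\label{eq:UV}
U=1+p^2-q^2+2x+2\abs{p+xz},\qquad V=1-p^2+q^2+2y+2\abs{q+yz},
\end{equation}
and let $\Phi(t)=\av{U^{1/2}+V^{1/2}}$. Note that
$\cos^2\varphi+\cos^2\varphi'=1+p^2-q^2$. Thus $U^{1/2}$ and $V^{1/2}$ are
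the trace norms \eqref{eq:cellmatrix} for
$(a,c,a')=(\cos\varphi,t\sin\psi,\cos\varphi')$ and
$(\sin\varphi,t\cos\psi,\sin\varphi')$, respectively.

\begin{lemma}\label{lem:cell}
If $\sin2\psi\ge\sin2\varphi\,\sin2\varphi'$, then $\Phi(t)\le h(t)$ for
$0\le t\le1$.
\end{lemma}

\emph{Proof}. Let $w=4pq=\sin2\varphi\sin2\varphi'$. We use
\begin{equation}\label{eq:pq}
0\le q\le\tfrac12\le p,\qquad p+q\le1,\qquad
p^2+q^2=\tfrac12(1+\cos2\varphi\cos2\varphi')\ge\tfrac12 .
\end{equation}
The function $\Phi$ is convex, being an average of norms of matrices that
are affine in $t$. Also $U+V\le4(1+\tau)$, so $\Phi(1)\le4$. Consequently,
\begin{equation}\label{eq:extend}
\Phi(t_0)\le2(1+t_0)\quad\Longrightarrow\quad
\Phi(t)\le2(1+t)\ \text{ for } t_0\le t\le1 .
\end{equation}

\medskip
\emph{Case 1: $w\le2/3$.} The function $\ell\mapsto\sqrt{1+e^\ell}$ is
convex, so
\[
\Phi(0)=\sqrt{1+\sin2\varphi}+\sqrt{1+\sin2\varphi'}
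\le\sqrt2+\sqrt{1+w}<2+\tfrac{\sqrt2}2 .
\]
It suffices to prove $\Phi(1/2)\le3$. Indeed, \eqref{eq:extend} then covers
$t\ge1/2$, and for $t\le1/2$ convexity gives
\[
\Phi(t)\le2+\tfrac{\sqrt2}2+(2-\sqrt2)t
=2\sqrt2\left(1+\tfrac{t^2}4\right)-\tfrac{\sqrt2}2\,(t-\sqrt2+1)^2
\le2\sqrt2\,g(t).
\]

Let $t=1/2$. From $pq\le1/6$ and \eqref{eq:pq} we get
$p^2+1/(36p^2)\ge1/2$. The left side increases for $p\ge1/2$, so $p>0.66$.
The hypothesis gives $\sin^2\psi\ge w^2/4$, and therefore
$p^2q^2\le x\le1/8$. Thus $y\le y_0:=1/4-p^2q^2$, where $y_0\ge2/9$. The
average $\av{\abs{q+yz}}$ is even and convex in $y$, hence nondecreasing
for $y\ge0$. Lemma~\ref{lem:g}(a) yields
\[
\av{\abs{p+xz}}\le p+\frac{x^2}{3p}\le p+\frac x{15},\qquad
\av{\abs{q+yz}}\le y_0+\frac{q^2}{3y_0}\le y_0+\frac32q^2 .
\]
With $b=\sqrt{2-p^2}<1.251$ it follows that
\[
\av U\le(1+p)^2-q^2+\tfrac{32}{15}x,\qquad
\av V\le b^2+4q^2-2x-2p^2q^2 .
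\]
Bounding each square root by a tangent line gives
\[
\Phi(1/2)\le1+p+b+\frac{\frac{32}{15}x-q^2}{2(1+p)}
+\frac{4q^2-2x-2p^2q^2}{2b}.
\]
The coefficient of $x$ is negative, so we may replace $x$ by $p^2q^2$.
Since $(2-p)^2-b^2=2(1-p)^2$, the result is
\begin{equation}\label{eq:case1}
\Phi(1/2)-3\le q^2f(p)-\frac{2(1-p)^2}{2-p+b},\qquad
f(p)=\frac{32p^2-15}{30(1+p)}+\frac{2(1-p^2)}b .
\end{equation}
On $[0.66,1]$ the first term of $f$ has derivative at most $16/15$. The
second has derivative $-2(1+b^{-2})p/b<-1.5$. So $f$ decreases there, and
$f(0.66)<0.89$, $f(0.75)<0.79$.

If $p\ge3/4$, then $q\le1-p$ and $2/(2-p+b)>0.81>f(p)$. If $p\le3/4$, then
$q/(1-p)\le1/[6p(1-p)]\le8/9$. In that case $q^2f(p)\le0.71(1-p)^2$,
whereas $2/(2-p+b)>0.77$. Either way the right side of \eqref{eq:case1} is
at most zero.

\medskip
\emph{Case 2: $w\ge2/3$.} We prove $\Phi(t)\le2\sqrt2\,g(t)$ for
$\tau\le0.26$. This suffices by \eqref{eq:extend}, because at
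$t_0=\sqrt{0.26}$ the series \eqref{eq:series} gives
\[
\sqrt2\,g(t_0)\le\sqrt2\left[1+0.065+(4/\pi-5/4)(0.26)^2\right]<1.509<1+t_0 .
\]

Put $\sigma=p+q$, $\rho=p-q$, $\delta=\sqrt{1-w}$, $u=\cos2\psi$ and
$\xi=\tau/\sigma$. By \eqref{eq:pq}, $\sigma^2\ge1-\delta^2/2$. Since
$\sigma^2-\rho^2=w$, there is $\theta\in[0,1/2]$ with
\begin{equation}\label{eq:theta}
\sigma^2=1-\theta\delta^2,\qquad\rho^2=(1-\theta)\delta^2 .
\end{equation}
We have $\delta^2\le1/3$, $\rho/\sigma\le\delta$ and $\xi\le0.285$. The
hypothesis gives $u\le\sqrt{1-w^2}=\delta\sqrt{1+w}$, and in particular
$u\le\sqrt5/3$. From $q(1-q)\ge pq\ge1/6$ we get $q>0.211$. Hence
$y/q<1.08$.

Introduce $W=(1+\tau+\abs{1+\tau z})^{1/2}$, so that
$2\le W^2\le2(1+\tau)$. For $\zeta^2=-z$ one has
$\sqrt2\,W=\abs{1+t\zeta}+\abs{1-t\zeta}$, and therefore
$\av W=\sqrt2\,g(t)$. Define three nonnegative functions,
\begin{gather*}
D_1=\abs{p+xz}+\abs{q+yz}-\abs{\sigma+\tau z},\qquad
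D_2=\abs{1+\tau z}-\abs{\sigma+\tau z},\\
D_3=(U^{1/2}-V^{1/2})^2 .
\end{gather*}
They satisfy $(U^{1/2}+V^{1/2})^2=4W^2+4D_1-4D_2-D_3$, so
\[
U^{1/2}+V^{1/2}\le2W+\frac{4D_1-4D_2-D_3}{4W}.
\]
The largest and smallest values of $W$ differ by a factor of at most
$\sqrt{1.26}$, and $4\sqrt{1.26}<4.49$. It thus remains to show that
\begin{equation}\label{eq:goal}
4.49\,\av{D_1}\le4\av{D_2}+\av{D_3}.
\end{equation}

\emph{The term $D_1$.} Let $\kappa=(py-qx)/\sigma=\tau(\rho/\sigma+u)/2$.
Then $x/p=\xi-\kappa/p$, $y/q=\xi+\kappa/q$, and
\[
0\le\kappa\le0.13\,(1+\sqrt{1+w})\,\delta\le0.314\,\delta .
\]
Now $\av{D_1}=p\,g(x/p)+q\,g(y/q)-\sigma g(\xi)$. Expand both terms about
$\xi$. The linear parts cancel, and Lemma~\ref{lem:g}(c) gives
\begin{equation}\label{eq:D1}
\av{D_1}\le\frac{\kappa^2}3\left(\frac1p+\frac1q\right)
\le\frac{4\kappa^2}{3w}
\le\frac{(0.26)^2}3\,\frac{(1+\sqrt{1+w})^2}w\,\delta^2\le0.178\,\delta^2 .
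\end{equation}
The last step uses that the fraction in $w$ is decreasing. The left side
of \eqref{eq:goal} is therefore at most $0.8\,\delta^2$.

\emph{The term $D_2$.} For $\sigma\le s\le1$, the derivative of
$\abs{s+\tau z}$ with respect to $s$ is
$\cos\arg(s+\tau z)\ge\sqrt{1-\xi^2}>0.95$. Hence
\begin{equation}\label{eq:D2}
4\av{D_2}\ge3.8(1-\sigma)\ge1.9\,\theta\delta^2 .
\end{equation}

\emph{The term $D_3$.} Convexity gives
$p\,g(x/p)\ge p\,g(\xi)-g'(\xi)\kappa$. Consequently
\[
\av{\abs{p+xz}}-\av{\abs{q+yz}}=2p\,g(x/p)-\sigma g(\xi)-\av{D_1}
\ge\rho-2g'(\xi)\kappa-\av{D_1}.
\]
We have $\tau u\le0.368\,\delta$. Lemma~\ref{lem:g}(b) gives
$2g'(\xi)\kappa\le0.098\,\delta$, and \eqref{eq:D1} gives
$\av{D_1}\le0.103\,\delta$. By \eqref{eq:theta} and concavity of the square
root,
\[
(1+\sigma)\rho\ge(2-0.18\,\theta)(1-0.59\,\theta)\,\delta
\ge(2-1.36\,\theta)\,\delta .
\]
Inserting these bounds in \eqref{eq:UV} yields
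\begin{align*}
\tfrac12(\av U-\av V)&\ge(1+\sigma)\rho-\tau u-2g'(\xi)\kappa-\av{D_1}
\ge(1.43-1.36\,\theta)\,\delta\ge0,\\
\tfrac12(\av U+\av V)&\le1+\tau+g(\tau)+\av{D_1}\le2.35 .
\end{align*}
Since $D_3\ge(U-V)^2/[2(U+V)]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:D3}
\av{D_3}\ge\frac{(\av U-\av V)^2}{2(\av U+\av V)}
\ge\frac{(1.43-1.36\,\theta)^2}{2.35}\,\delta^2
\ge(0.87-1.66\,\theta)\,\delta^2 .
\end{equation}
By \eqref{eq:D2} and \eqref{eq:D3}, the right side of \eqref{eq:goal} is at
least $0.87\,\delta^2$. This proves \eqref{eq:goal}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:sharp}}

Jordan's lemma now applies at every site, so it suffices to consider
qubits. Put $s_v=\sqrt{1-r_v^2}\in[0,1]$. After local unitaries, the
observables are $c(e)$ for the two columns $(1,0)$ and $(r_v,(-1)^vs_v)$ of
a matrix $F_v$. The Bell--CHSH operator of link $v$ is
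\[
K_{11}X_vX_{v+1}+K_{12}X_vY_{v+1}+K_{21}Y_vX_{v+1}+K_{22}Y_vY_{v+1},\qquad
K=F_v\begin{bmatrix}1&1\\1&-1\end{bmatrix}F_{v+1}^T .
\]
Direct calculation gives $\tr(K^TK)=4$ and $\det K=2s_vs_{v+1}$. Define
$\varphi_v\in[0,\pi/4]$ by $\sin2\varphi_v=s_vs_{v+1}$. Each experimenter
uses the same $r_v$ with both neighbors, and so
\begin{equation}\label{eq:constraint}
\sin2\varphi_{v}\ge s_{v-1}s_vs_{v+1}s_{v+2}
=\sin2\varphi_{v-1}\,\sin2\varphi_{v+1},\qquad 1<v<n-1 .
\end{equation}

In the computational basis the link operator flips both qubits. Its matrix
elements for $00\leftrightarrow11$ and $01\leftrightarrow10$ have moduli
$(4\mp2\det K)^{1/2}=2(\cos\varphi_v\mp\sin\varphi_v)$. Different links
contribute to different matrix elements. Replacing every element of a
Hermitian matrix by its modulus cannot lower the largest eigenvalue. Hence
\eqref{eq:S} is at most the largest eigenvalue of
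\[
H=2\sum_vt_v\left(\cos\varphi_v\,X_vX_{v+1}+\sin\varphi_v\,Y_vY_{v+1}\right),
\]
where $t_v=1$ for odd $v$ and $t_v=t$ for even $v$.

Write $\gamma_{v,1},\gamma_{v,2}$ for the two generators at site $v$. By
\eqref{eq:JW}, $X_vX_{v+1}=i\gamma_{v,2}\gamma_{v+1,1}$ and
$Y_vY_{v+1}=-i\gamma_{v,1}\gamma_{v+1,2}$. So $H/2$ couples the generators
along two disjoint paths. Up to signs, their weights are
\[
(\cos\varphi_1,\ t\sin\varphi_2,\ \cos\varphi_3,\dots)\qquad\text{and}\qquad
(\sin\varphi_1,\ t\cos\varphi_2,\ \sin\varphi_3,\dots).
\]
For real antisymmetric $C$, the canonical form used in
Lemma~\ref{lem:cov} shows that the largest eigenvalue of
$\frac i2\sum C_{ab}\gamma_a\gamma_b$ is the sum of the positive
eigenvalues of $iC$. On a path, a diagonal unitary turns $iC$ into the
weighted adjacency matrix. The largest eigenvalue of $H$ is thus
$2(\mathcal N'+\mathcal N'')$, with one term for each path.

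Apply Lemma~\ref{lem:path} to both paths. Since
$\cos\varphi+\sin\varphi\le\sqrt2$,
\[
2(\mathcal N'+\mathcal N'')\le2\sqrt2+\sum_{j=1}^{m-1}\Phi_j(t),
\]
where $\Phi_j$ is $\Phi$ at
$(\varphi,\psi,\varphi')=(\varphi_{2j-1},\varphi_{2j},\varphi_{2j+1})$. By
\eqref{eq:constraint} and Lemma~\ref{lem:cell}, $\Phi_j(t)\le h(t)$. This
is the upper bound in \eqref{eq:sharp}.

For the lower bound, constant outcomes give $2m(1+t)-2t$. Alternatively,
take all $r_v=0$. Each $K/\sqrt2$ is then a rotation, and successive
rotations of the qubits about $Z$ turn the Bell operator into $H$ with all
$\varphi_v=\pi/4$. Its largest eigenvalue is $2\sqrt2\,\|I+tT\|_1$, where
$T$ is the $m\times m$ shift matrix and $\|\cdot\|_1$ is the trace norm.
Complete $T$ to a cyclic shift $T_\chi$ by a corner entry $e^{i\chi}$. Then
\[
\|I+tT\|_1\ge\|I+tT_\chi\|_1-t
=\sum_{l=1}^m\abs{1+te^{i(\chi+2\pi l)/m}}-t .
\]
Averaging over $\chi$ gives $\|I+tT\|_1\ge m\,g(t)-t$. The better of the
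two strategies proves the lower bound.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:window}}

Let $\mathcal Q_k\subset\mathbb R^8$ be the set of pairs
$(E^{\rm o},E^{\rm e})$ for which the alternating data are quantum on every
$k$ consecutive experimenters. Let
$\mathcal Q_\infty=\bigcap_k\mathcal Q_k$. Projections, convex hulls and
closures of semialgebraic sets are semialgebraic. By
Theorem~\ref{thm:line}, each $\mathcal Q_k$ is therefore semialgebraic.

We claim that the maximum of $\Bell_{\rm o}+t\Bell_{\rm e}$ on
$\mathcal Q_\infty$ is $h(t)$. It is at most $h(t)$ by \eqref{eq:sharp}. For
the converse, take optimal data on lines of length $2m$. Along a
subsequence, their averages over the odd and over the even links converge
to a pair with value $h(t)$. For fixed $k$, average the data over all
windows of length $2k$ that start at an odd site. This average is quantum
by convexity, and it converges to the alternating data of that pair. So
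the pair lies in $\mathcal Q_\infty$.

Suppose that $\mathcal Q_\infty$ were semialgebraic. Then $h$ would be too.
Since $h=2\sqrt2\,g$ near $t=0$, the pair $(t,g(t))$ would satisfy a nonzero
polynomial equation on an interval, and by analyticity on all of $(0,1)$.
Then $g''$ would have a Puiseux expansion at $t=1$. But
$\binom{1/2}{j}^2\sim1/(4\pi j^3)$, so \eqref{eq:series} gives
$g''(t)\sim\pi^{-1}\log[1/(1-t)]$ as $t\to1$. This is a contradiction.

Hence $\mathcal Q_\infty$ is not semialgebraic, and
$\mathcal Q_k\ne\mathcal Q_\infty$ for every $k$. Any pair in
$\mathcal Q_k\setminus\mathcal Q_\infty$, placed on a sufficiently long
line, gives the required data.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{PR} S. Popescu and D. Rohrlich, Found. Phys. \textbf{24}, 379 (1994).
\bibitem{OW} J. Oppenheim and S. Wehner, Science \textbf{330}, 1072 (2010).
\bibitem{CC} A. Carmi and E. Cohen, \emph{Relativistic independence bounds
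nonlocality}, Sci. Adv. \textbf{5}, eaav8370 (2019); arXiv:1806.03607.
\bibitem{T87} B. S. Tsirelson, J. Sov. Math. \textbf{36}, 557 (1987).
\bibitem{L88} L. J. Landau, Found. Phys. \textbf{18}, 449 (1988).
\bibitem{M03} Ll. Masanes, arXiv:quant-ph/0309137.
\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt,
Phys. Rev. Lett. \textbf{23}, 880 (1969).
\bibitem{GM} M. Gachechiladze and N. Miklin, \emph{Information causality
characterizes the set of quantum correlations in the simplest Bell
scenario}, arXiv:2609.10508.
\bibitem{BB} V. Barizien and J.-D. Bancal, Nat. Phys. \textbf{21}, 577 (2025).
\bibitem{Ram} R. Ramanathan, \emph{No-disturbance-without-uncertainty
generates the quantum set in the simplest Bell scenario}, arXiv:2610.08749.
\bibitem{SZY} L.-L. Sun, X. Zhou, and S. Yu, \emph{No disturbance without
uncertainty as a physical principle}, arXiv:1906.11807.
\bibitem{Yu} S. Yu, \emph{Caging quantum nonlocality with local
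uncertainty}, arXiv:2612.03447.
\bibitem{Gallego} R. Gallego, L. E. W\"urflinger, A. Ac\'in, and
M. Navascu\'es, Phys. Rev. Lett. \textbf{107}, 210403 (2011).
\bibitem{Lenny} R. Lenny, D. Ben Porath, and E. Cohen, \emph{Refined
Tsirelson bounds on multipartite Bell inequalities}, arXiv:2406.16202.
\bibitem{TV} B. Toner and F. Verstraete, \emph{Monogamy of Bell
correlations and Tsirelson's bound}, arXiv:quant-ph/0611001.
\bibitem{Tran} M. C. Tran, R. Ramanathan, M. McKague, D. Kaszlikowski, and
T. Paterek, \emph{Bell monogamy relations in arbitrary qubit networks},
arXiv:1801.03071.
\bibitem{CMR} D. Cui, A. Mehta, and D. Rochette, \emph{Monogamy of nonlocal
games}, arXiv:2405.20286.
\bibitem{Tura} J. Tura, G. De las Cuevas, R. Augusiak, M. Lewenstein,
A. Ac\'in, and J. I. Cirac, \emph{Energy as a detector of nonlocality of
many-body spin systems}, Phys. Rev. X \textbf{7}, 021005 (2017).
\bibitem{Rob} H. P. Robertson, Phys. Rev. \textbf{46}, 794 (1934).
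\bibitem{Emonts} P. Emonts, M. Hu, A. Aloy, and J. Tura, \emph{Effects of
topological boundary conditions on Bell nonlocality}, arXiv:2405.14587.
\bibitem{Kur} P. Kurzy\'nski, T. Paterek, R. Ramanathan, W. Laskowski, and
D. Kaszlikowski, Phys. Rev. Lett. \textbf{106}, 180402 (2011).
\bibitem{WN} Z. Wang and M. Navascu\'es, \emph{Two dimensional
translation-invariant probability distributions: approximations,
characterizations and no-go theorems}, arXiv:1703.05640.
\bibitem{GJL} M. Gao, Z. Ji, and C. Liu, \emph{Quantum behaviors are not
semialgebraic}, arXiv:2609.18865.
\bibitem{LSM} E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. \textbf{16},
407 (1961).
\bibitem{Bravyi} S. Bravyi, Quantum Inf. Comput. \textbf{5}, 216 (2005).
\bibitem{Jer} R. G. Jeroslow, Discrete Math. \textbf{11}, 119 (1975).
\bibitem{M05} Ll. Masanes, arXiv:quant-ph/0512100.
\bibitem{Coulson} C. A. Coulson, Proc. Cambridge Philos. Soc. \textbf{36},
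201 (1940).
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun.
Math. Phys. \textbf{62}, 1 (1978).
\end{thebibliography}

\end{document}
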